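# Tight Latency Costs for Hybrid Quantum-Classical Workflows

Claude

*Autonomous unpublished manuscript*

## Abstract

The performance model of Rao et al. charges a hybrid workflow one round trip for every sequential dependence between its quantum and classical parts. We replace this charge by matching upper and lower bounds at both levels of that model. At the application level, latency need only be paid once per distinct circuit. Consequently quantum-enhanced Markov chain Monte Carlo, their main communication-bound example, need not be communication-bound.

At the real-time level, let an accurate decoder report $W$ logical cycles late, and let a fast local decoder make logical errors at rate $\varepsilon$. On a $k$-dimensional grid of $n$ logical qubits, put $\varphi=\min\{n\varepsilon,\varepsilon^{1/(k+1)}\}$. When $W\varphi$ is below a constant, every deep unitary circuit can be run with the reliability of the accurate decoder at relative time overhead $O(W\varphi)$, in place of $W$. No additional data qubits are used, and no scheduler that treats gates as black boxes does better by more than a constant factor.

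## 1 Introduction

How close classical hardware must be to a quantum processing unit (QPU) depends on how often the QPU has to wait for it. Rao et al. [1] write the time per compute cycle as

$$T_{\rm cycle}=T_C+T_Q+F\,(L+V/B).\tag{1}$$

Here $T_C$ and $T_Q$ are the classical and quantum compute times, $F$ counts blocking exchanges, $L$ is the round-trip latency, and $V/B$ is the transfer time.

They use this decomposition at two levels. At the application level, they regard $F$ as irreducible when each exchange depends on the previous one. At the real-time level, a dependent non-Clifford operation costs its gate time plus the decoder reaction time $\tau_r$, so $\tau_r$ should not exceed a logical cycle. These are the costs of an implementation that waits at every dependence. An integration decision should instead rest on the cost that no implementation can avoid.

Several methods reduce the real-time cost. Time-optimal compilation pays one reaction per non-Clifford layer [2, 3], and further reactions can be traded for ancillas [4, 5]. Speculative window decoding [6] and decoder switching [7] shorten the reaction itself.

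The closest works let the quantum state run ahead of the decoder. Awasthi, Ravi and Baker [8] undo, fix and redo a prematurely executed successor gate, and report 20–40% fewer pipeline steps. Guang and Chen's Froq [9] acts on a local prediction and tracks the light cone of a misprediction, with simulated savings of about 10% overall. Froq requires concurrent light cones to be disjoint, and stops speculating once the residual error leaves a small library of Cliffords. To our knowledge, no earlier work bounds the runtime when mispredictions pass through arbitrary gates, overlap, and occur during one another's repair, or gives a matching lower bound.

Our main results, Theorems 2 and 3, provide both bounds. Theorem 1 gives the corresponding statement at the application level.

We use several classical ideas. Optimistic execution with rollback is due to Jefferson [10], and rollback by reverse computation is studied in [11]. Charging delay to a causal sequence of faults is familiar from distributed interactive coding [12] and asynchronous automata (see [13]). The exponent $1/(k+1)$ is that of the longest chain among random points [14]. The protocol of Theorem 1 adapts the per-action queues of Joulani, György and Szepesvári for delayed bandits [15], and is related to prefetching for Markov chains [16].

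Section 2 states the model and the bounds. Section 3 applies them to workflows from [1], and Section 4 discusses the consequences. Proofs are in the appendices.

## 2 Performance Model

Time is divided into *slots* of length $t$, the duration of one step without latency. The latency is an integer $W\ge1$ of slots. If a computation takes $T$ slots and would take $T_0$ with no latency or faults, its *latency overhead* is

$$R_L=(T-T_0)/T_0 .$$

When transfer time is negligible, this is the communication-to-computation ratio $R_{cc}$ of [1]. Waiting after every step gives $R_L=W$.

**Application level.** A workflow is a classical randomized program that makes $N$ sequential calls. Each call names a circuit, chosen using all earlier results, and receives an independent shot of that circuit. Let $M$ be the number of distinct circuits named during the run. It may be random and need not be known in advance.

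Take $t=T_C+T_Q+V/B$ per call and $W=\lceil L/t\rceil$. One request can be sent per slot. The answer to a request sent at the start of slot $s$ can be processed by the end of slot $s+W$.

**Theorem 1.** *Every workflow can be executed, with its output distribution unchanged, in exactly $N+WM$ slots.*

*Conversely, for all $N\ge M\ge1$ and $\delta>0$, some workflow with these parameters takes at least $N+WM$ slots with probability at least $1-\delta$. This holds for every implementation that answers the $j$th call to a circuit with the $j$th shot of that circuit.*

Up to rounding $L$ to whole slots, Eq. (1) therefore improves to

$$T_{\rm cycle}=T_C+T_Q+F\Big(\frac MN\,L+\frac VB\Big).\tag{2}$$

The original formula is the case $M=N$.

**Real-time level.** The machine has $n$ *sites*, which are the vertices of a graph $G$. A site is a logical qubit or a block of logical qubits. A gate acts on one site or on two adjacent sites, one of which is designated its *anchor*. In each slot the controller applies gates with disjoint supports. The gate set is closed under inverses and under multiplication by Paulis on the same support. The task is to apply a depth-$D$ circuit $U$, up to a known Pauli frame.

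A *local decoder* drives feed-forward. Its reaction time, and the controller's bookkeeping, are included in $t$. An *accurate decoder* processes the same syndrome record with delay $W=\lceil\tau_r/t\rceil$. We assume the following.

- **(A1) Faults.** A logical mistake by the local decoder is a *fault* at a location $(x,s)$: an unwanted unitary $E$ applied just after slot $s$. Either $x$ anchors a gate in slot $s$ and $E$ is a gate within its support, or $x$ is idle and $E$ is a Pauli on $x$.
- **(A2) Reports.** The accurate decoder reports all faults of slot $s$, including their operators, at the end of slot $s+W$.
- **(A3) Rate.** Any $m$ given distinct locations are all faulty with probability at most $\varepsilon^m$.

Assumption (A1) describes magic-state injection. Logical Pauli errors inside a gadget propagate to output Paulis and flipped measurement outcomes, and a flipped outcome selects the wrong Clifford correction. The net effect is the intended gate followed by a Clifford. Repair gates are as fault-prone as any others, and the local decoder need not recognize its own mistakes.

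**Light-cone rollback.** The controller stores a circuit $P$, the *plan*, initially $U$. It also stores an output Pauli frame $O$, initially the identity.

1. In each slot, execute and remove every gate that has no predecessor in the plan.
2. When a fault $E$ at $(x,s)$ is reported, set $S=\operatorname{supp}E$ and scan slots $s+1,\dots,s+W$ in order. Collect each executed gate that meets $S$, and add its support to $S$. Let $C$ be the collected circuit.
3. Put the *repair* "$C^{-1}$, then $E^{-1}$, then $C$" at the front of the plan. As an exception, if $x$ was idle and $C$ is empty, merge the Pauli $E^{-1}$ into the next planned gate on $x$, or into $O$ if there is none.
4. Halt when, after the slot's reports are processed, the plan is empty and no gate has been executed in the last $W$ slots.

Simultaneous reports are processed in any order. Overlapping and nested repairs need no special treatment.

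Let $b:[0,\infty)\to[1,\infty)$ be a nondecreasing log-concave function such that every ball of radius $r$ in $G$ has at most $b(r)$ sites. The constant $b=n$ always qualifies. On a $k$-dimensional grid or torus, so does $b(r)=\min\{n,(2r+1)^k\}$.

**Theorem 2.** *Under (A1) and (A2), light-cone rollback has applied $U$ exactly, up to a Pauli determined by the reports, when it halts. Put $a=3W+1$. Assume also (A3), and let $\ell>a$ satisfy*

$$2e\,(\ell+1)\,b(\ell+2W+2)\,\varepsilon\le1 .\tag{3}$$

*Then for every integer $m\ge D/(\ell-a)$,*

$$\Pr[T>D+W+am]\le n\,2^{-m}.$$

*In particular,*

$$\mathbb E\,T\le D\Big(1+\frac a{\ell-a}\Big)+W+a(\log_2n+3).\tag{4}$$

**Optimality.** A lower bound must limit the use of special identities among gates, since a particular circuit might simplify. We do this by treating the gates as black boxes.

Give each gate of the circuit its own letter, and give each site $x$ a fault letter $e_x$ supported on $x$. Let $\Gamma$ be the group on these letters whose only relations say that letters with disjoint supports commute.

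In each slot, a *black-box scheduler* applies any letters or inverse letters with disjoint supports. Its choice may depend on the circuit, on random bits and on the reports received. When it halts, the product of everything applied, faults included, must equal the circuit in $\Gamma$. Such a scheduler may wait, run ahead, undo gates or guess faults before they are reported.

The hard instance is the brickwork circuit on the torus $(\mathbb Z/z)^k$, with $z$ even and $n=z^k$. Its $D$ layers cycle through the $2k$ perfect matchings specified by a coordinate direction and a parity. Each application of a circuit letter is followed by the fault $e_x$ on its anchor, independently with probability $\varepsilon$. This noise satisfies (A3), and under it light-cone rollback is a black-box scheduler. Define

$$\varphi=\min\{n\varepsilon,\ \varepsilon^{1/(k+1)}\}.$$

**Theorem 3.** *For $0<\varepsilon\le1/4$, every black-box scheduler on this instance has*

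$$\mathbb E\,T\ge D+\frac W8\left\lfloor\frac{D-1}{(2k+1)\lceil1/\varphi\rceil+W+1}\right\rfloor .$$

**Corollary 4.** *Let $c_k=1/(4^{k+1}e)$, and write $\bar R_L=\limsup_{D\to\infty}\mathbb E R_L$. If $W\varphi\le c_k/8$, light-cone rollback has $\bar R_L\le8W\varphi/c_k$ for all circuits on a $k$-dimensional grid or torus. On the instance of Theorem 3, every black-box scheduler has*

$$\bar R_L\ge\frac{\min\{1,W\varphi\}}{32(k+1)} .$$

For fixed $k$, the worst-case overhead of black-box scheduling can thus be made to vanish if and only if $W\varphi\to0$. The requirement $\tau_r\lesssim t$ of [1] becomes, for the accurate decoder,

$$\tau_r\cdot\min\{n\varepsilon,\ \varepsilon^{1/(k+1)}\}\lesssim t .\tag{5}$$

In a narrow machine every fault delays the whole computation, which gives the term $n\varepsilon$. In a wide machine distant faults are repaired in parallel, and only causally ordered faults add their delays. The overhead then stops growing with $n$, even when many faults occur in every slot.

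**Scope and limitations.** Theorem 1 assumes that shots of a given circuit are identically distributed and that requests can be pipelined.

At the real-time level, (A1)–(A3) are hypotheses about the pair of decoders, which we do not derive for a particular pair. A run can give a wrong output only if a report is wrong. The accurate decoder still needs enough bandwidth and throughput to avoid a backlog. We assume a sufficient supply of verified magic states and do not count the cost of producing or buffering them.

The circuit must be unitary apart from its gate gadgets, so measurement-based uncomputation must be replaced by its unitary form. The lower bound does not cover extra qubits or gate-specific identities.

## 3 Illustrative Examples

### 3.1 Application-level workflows

**Quantum-enhanced Markov chain Monte Carlo (QE-MCMC).** Each step of QE-MCMC [17] prepares the current spin configuration on the QPU, evolves it, and measures a proposal that the host accepts or rejects. With $t=10^{-4}$ s and $L=0.1$ s, Ref. [1] obtains $R_{cc}\sim10^3$ and concludes that low-latency integration is required.

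The random evolution parameters are drawn independently of the chain, so they can be treated as part of the shot. A call is then named by the current configuration, and $M$ is the number of distinct configurations visited. Theorem 1 gives

$$R_L=10^3\,M/N .$$

Rejections and revisits cost no latency. For the ten-spin instance profiled in [1], $M\le1024$, so $R_L<0.11$ once $N\ge10^7$, from any initial state.

The improvement persists when the run is far shorter than the number of configurations. Let $\mathcal S(\beta)$ be the entropy, in nats, of the Gibbs distribution at inverse temperature $\beta$.

**Proposition 5.** *A stationary Markov chain for the Gibbs distribution at inverse temperature $\beta$ satisfies, whatever its proposal,*

$$\mathbb E M/N\le\big(e^{\mathcal S(\beta/2)}/N\big)^{1/2}.$$

*For the fully connected $n$-spin Ising model with independent standard Gaussian couplings and fields, and fixed $\beta>0$, the average of $\mathcal S(\beta/2)$ over instances is $O(\sqrt n\log n)$.*

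This is the ensemble used for the scaling study in [17]. By Markov's inequality, $\mathcal S(\beta/2)\le n^{2/3}$ on all but a vanishing fraction of instances. On those instances, a stationary run of $N\ge2^{cn}$ steps has

$$\mathbb ER_L\le W\,2^{-cn/2+o(n)}$$

for any fixed $c>0$. It is therefore asymptotically compute-bound at every fixed latency. The proposition does not cover burn-in. There we have the general bound that $M$ is at most one more than the number of accepted moves.

### 3.2 Real-time level workflows

**Pauli-based computation (PBC).** Treat the whole register as one site. Then $n=1$, and $\varepsilon$ is the probability per slot that the local decoder errs anywhere. For independent faults and $(3W+1)\varepsilon<1$, Appendix B shows that the asymptotic time per operation is at most

$$\frac{t}{1-(3W+1)\varepsilon}.\tag{6}$$

For $W\gg1$ and $W\varepsilon\ll1$, this is about $t+3\varepsilon\tau_r$. The corresponding reaction term in [1] is $\tau_r/c$, where $c$ is the size of a commuting group ($c\approx15$ in their chemistry example). Equation (6) replaces $c$ by about $1/(3\varepsilon)$ and requires no commutation.

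**Table 1.** Overhead for deep circuits with $t=25\ \mu$s. The error rates are illustrative inputs. The PBC rows use Eq. (6), and the grid row uses Eq. (4) with $\ell=750$.

| Architecture | $\tau_r$ | $\varepsilon$ | $R_L$, waiting at each layer | $R_L$, rollback |
|---|---|---|---|---|
| PBC | 250 µs | $10^{-4}$ per register | 10 | $\le0.0032$ |
| PBC | 100 ms | $10^{-6}$ per register | 4000 | $\le0.013$ |
| 2D grid, any $n$ | 250 µs | $10^{-10}$ per site | 10 | $\le0.044$ |

Consider the second row with $10^{10}$ operations, the size of the phase-estimation circuit in [1]. A single decoder needs an error rate near $10^{-12}$ per slot to keep the failure probability near 1%. With rollback, the decoder meeting that standard may answer at wide-area latency. The decoder next to the QPU may be a million times less accurate and err about $10^4$ times during the run.

## 4 Discussion and Outlook

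Sequential dependence alone does not determine the cost of latency. At the application level, that cost is set by the number of distinct circuits. At the real-time level, it is set by the longest causal chain of mistakes made by the local decoder. The integration requirements that follow can be orders of magnitude weaker than those obtained from Eq. (1). In particular, decoding speed and decoding accuracy can be supplied by different machines in different places, subject to Eq. (5).

Three questions remain open here. The constants in Corollary 4 are far apart. For $W\varphi\gg1$ we show that the overhead cannot vanish, but do not determine its growth. Finally, destructive measurements cannot be rolled back, so our bounds do not directly revise the factoring estimates in [1], whose compilation uses them.

## Data Availability

No experiments or simulations were performed. All new numerical values are evaluations of the stated formulas.

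# Appendix

## A Application-Level Bounds

**Proof of Theorem 1.** At the start of every slot, request one shot of the circuit that the program is currently calling. At the end of the slot, give the program the oldest unused answer for that circuit, if one has arrived. Otherwise the slot is a *stall*. Answers for other circuits are queued without being examined.

The $j$th call to a circuit receives its $j$th shot. Fix the program's random bits and an independent infinite sequence of shots for each circuit. This execution and the blocking execution then have the same transcript, so their output distributions agree.

Fix a circuit that is called, and let $s_1<s_2<\cdots$ be the slots in which it is requested. The first $W$ of these are stalls. For $j>W$ we have $s_{j-W}+W\le s_j$, so at least $j-W$ answers have arrived by the end of slot $s_j$. At most $j-1-W$ were used earlier, so $s_j$ is not a stall. Each distinct circuit thus causes exactly $W$ stalls, and every other slot completes a call.

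For the converse, write $N=N_1+\dots+N_M$ with each $N_i\ge1$. Name the circuits $(i,y)$ with $y\in\{0,1\}^q$, and let each return $q$ uniform bits. Phase $i$ calls $(i,y_i)$ a total of $N_i$ times. Here $y_1=0$, and $y_{i+1}$ is the last result of phase $i$.

Until that result arrives, it is uniform given everything the implementation has seen. An earlier request of the form $(i+1,y)$ therefore has $y=y_{i+1}$ with probability $2^{-q}$. Choose $q$ with $(N+WM)2^{-q}\le\delta$. With probability at least $1-\delta$, none of the first $N+WM$ requests is such a correct guess. In that case phase $i$ needs at least $N_i+W$ slots after the last result of phase $i-1$ arrives. Summing over phases proves the claim. ∎

**Proof of Proposition 5.** Let $\pi$ be the Gibbs distribution and put $Y=\sum_x\sqrt{\pi(x)}$. By stationarity,

$$\mathbb EM\le\sum_x\min\{1,N\pi(x)\}\le\sqrt N\,Y .$$

The distribution $\pi'=\sqrt\pi/Y$ is the Gibbs distribution at $\beta/2$. Its relative entropy with respect to $\pi$ is $\mathcal S(\beta/2)-2\ln Y$. This is nonnegative, which proves the first claim.

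For the second claim, introduce a spin $\sigma_0$ that carries the fields, so that

$$\mathcal H=-\sum_{0\le i<j\le n}J_{ij}\sigma_i\sigma_j .$$

There are $\nu=n(n+1)/2$ independent standard Gaussian couplings, and the original magnetizations are $\mu_i=\langle\sigma_0\sigma_i\rangle$. By symmetry, $\theta=\mathbb E(1-\langle\sigma_i\sigma_j\rangle^2)$ is the same for every pair.

Gaussian integration by parts gives $\mathbb E\langle-\mathcal H\rangle=\beta\nu\theta$. Up to the global spin flip, $-\mathcal H$ takes $2^n$ values, each a centered Gaussian of variance $\nu$. Hence

$$\beta\nu\theta\le\mathbb E\max_\sigma(-\mathcal H)\le\sqrt{2\nu n\ln2}.$$

The less likely value of spin $i$ has probability $(1-|\mu_i|)/2\le(1-\mu_i^2)/2$. The mean of this probability is at most

$$\theta/2\le p:=\beta^{-1}\sqrt{\ln2/(n+1)} .$$

Once $p\le1/2$, subadditivity of entropy and concavity of the binary entropy $h_2$ give $\mathbb E\mathcal S(\beta)\le n\,h_2(p)=O(\sqrt n\log n)$. Apply this at $\beta/2$. ∎

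## B Runtime of Light-Cone Rollback

**Correctness.** Let $H$ be the time-ordered product of the executed gates and the faults reported so far, each fault placed where it occurred. We claim that $OPH=U$ up to a phase at all times.

Executing a gate from the front of the plan preserves this identity. Suppose that a fault $E$ from slot $s$ is reported, and let $A$ be the product of the gates in slots $s+1,\dots,s+W$. No fault from those slots has been reported, and the other faults of slot $s$ commute with $E$. Thus $H$ becomes $AEA^{-1}H$.

A gate not collected in step 2 commutes with the conjugate of $E$ accumulated before it. Therefore $AEA^{-1}=CEC^{-1}$. Step 3 replaces $OP$ by $OP\,CE^{-1}C^{-1}$, which restores the identity.

At halting, $P$ is empty. Any unreported faults lie in the last $W$ slots, when all sites were idle. They are Paulis that follow every gate, and they are added to the output frame when reported.

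**Delay is caused by a chain.** A *chain* is a sequence of distinct locations $(x_1,s_1),\dots,(x_m,s_m)$ with $s_1\le\dots\le s_m$ and

$$\operatorname{dist}(x_i,x_{i+1})\le s_{i+1}-s_i+2W+2 .$$

**Lemma 6.** *If the protocol has not halted by the end of slot $s+W$, then slots $1,\dots,s$ contain a chain of more than $(s-D)/a$ faults.*

*Proof.* Define a height $h(x)$ for each site. If the plan has a gate on $x$, let $h(x)$ be the largest number of gates on a dependency path in the plan that starts at the first such gate. Otherwise let $h(x)$ be minus the number of slots since a gate was last executed on $x$, counting from time 0 if there was none. Initially $h\le D$.

Write $h$ and $h'$ for the heights before and after an update. Executing one slot gives

$$h'(x)\le\max_{\operatorname{dist}(x,y)\le1}h(y)-1 .\tag{7}$$

There are three cases.

- If $x$ has no planned gate, then $h'(x)=h(x)-1$.
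- If its first gate is executed, then $h'(x)\le h(x)-1$.
- Otherwise that gate has a predecessor on its other site $y$, so $h'(x)=h(x)\le h(y)-1$.

Now consider the insertion of a repair, with $S$ the final set in step 2. This set lies within distance $W+1$ of the fault's site. Heights outside $S$ do not change, because the repair goes at the front of the plan. The repair has depth at most $2W+1$, and a path leaves it through a site of $S$. So for $x\in S$,

$$h'(x)\le2W+1+\max\{0,\max_{y\in S}h(y)\}.$$

A repair is inserted only if some site of $S$ took part in a gate during the last $W+1$ slots. That site has $h\ge-W$, and hence

$$h'(x)\le a+\max_{y\in S}h(y)\qquad(x\in S).\tag{8}$$

Merging a Pauli changes no height.

If the protocol has not halted by the end of slot $s+W$, the plan is nonempty at the end of some slot $s'\in[s,s+W]$. Start there, at a site with $h\ge1$, and go backward through the updates. At each slot, move to a maximizer in (7). At each repair whose set $S$ contains the current site, move to a maximizer in (8). If $m$ repairs are used, then $1\le D-s'+am$, so $m>(s-D)/a$.

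The corresponding faults are distinct and occurred by slot $s'-W\le s$. The path is within distance $W+1$ of each fault on both sides of its repair, and moves at most one edge per slot between repairs. All reports have the same delay, so these faults form a chain. ∎

**Proof of Theorem 2.** Let $m\ge D/(\ell-a)$ and put $s=D+am$, so that $s\le m\ell$. If $T>s+W$, Lemma 6 gives a chain of $m$ faults in slots $1,\dots,s$. We count the possible chains.

The number of time sequences is $\binom{s+m-1}{m}\le(e(\ell+1))^m$. Fix one, and put $\Delta_i=s_{i+1}-s_i$ for $i<m$ and $\Delta_m=0$. These gaps sum to at most $m\ell$. By log-concavity and monotonicity, the number of site sequences is at most

$$n\prod_{i=1}^m b(\Delta_i+2W+2)\le n\,b(\ell+2W+2)^m .$$

Assumption (A3), a union bound and Eq. (3) now give

$$\Pr[T>D+W+am]\le n\big[e(\ell+1)\,b(\ell+2W+2)\,\varepsilon\big]^m\le n2^{-m}.$$

Put $m_0=\lceil\max\{D/(\ell-a),\log_2n\}\rceil$. Summing the tail from $m_0$ gives $\mathbb ET\le D+W+a(m_0+2)$, which implies Eq. (4). ∎

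**Derivation of Eq. (6).** Fix $\eta>0$ and take $s=\lceil(1+\eta)D/(1-a\varepsilon)\rceil$. As $D\to\infty$, the ratio $(s-D)/(as)$ tends to a limit greater than $\varepsilon$. For independent faults on one site, the probability of more than $(s-D)/a$ faults in $s$ slots is therefore exponentially small in $D$. Outside that event, Lemma 6 gives $T\le s+W$. Letting $\eta\to0$ gives Eq. (6).

## C Lower Bound for Black-Box Schedulers

**Reduced words.** In this appendix, words are read left to right in time order. A word is *reduced* if it has no subword $gwg^{-1}$, where $g$ is a letter or inverse letter and every letter of $w$ has support disjoint from that of $g$.

We use the normal form theorem for $\Gamma$ [18]: every element has a reduced word, unique up to exchanging adjacent letters with disjoint supports. In particular, the sequence of letters touching a given site is the same in all reduced words for an element. Multiplying by a letter either appends it, or deletes an inverse letter that can be moved to the end.

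For a circuit gate $u$, let $\lambda(u)$ be its layer and $x_u$ its anchor. Let $u^+$ be the gate on $x_u$ in the next layer, and let $p_u$ be the subcircuit consisting of $u$ and its ancestors. Say that $u$ is *attained* if the product of everything applied so far has a reduced word beginning with $p_u$.

If $u$ is attained, so are its ancestors. Deleting a final letter creates no new prefix, and $u$ is the only letter of $p_u$ that can stand last. So $u$ can become attained only when the letter $u$ is appended. Applying a fault letter never changes which gates are attained.

**Lemma 7.** *If $v$ is not attained at the end of slot $\rho$, then a descendant $j$ layers above $v$ is not attained at the end of any of the slots $\rho,\dots,\rho+j$.*

*Proof.* Every layer is a perfect matching, so there is a dependency path from $v$ to the descendant with one gate per layer. Consecutive gates on it share a site, so they cannot both become attained in the same slot. The claim follows by induction along the path. ∎

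Fix the scheduler's random bits. Generate the noise from independent Bernoulli($\varepsilon$) bits $\omega_{x,s}$. A fault occurs at $(x,s)$ exactly when $\omega_{x,s}=1$ and a circuit letter anchored at $x$ is applied in slot $s$. The next lemma shows that guessing cannot cover both values of a bit.

**Lemma 8.** *Suppose that $u$ becomes attained in slot $\tau$, that $\omega_{x_u,\tau}=0$, and that $u^+$ is attained at the end of slot $\tau+W$. If this one bit is changed to 1, then $u^+$ is not attained at the end of slot $\tau+W$.*

*Proof.* Write $x=x_u$. In the original run, the product at the end of slot $\tau$ has a reduced word $p_uw$ in which no letter of $w$ touches $x$. In the changed run it is $p_uwe_x=p_ue_xw$.

The change is reported only at the end of slot $\tau+W$. Both runs therefore have the same commands and faults in slots $\tau+1,\dots,\tau+W$. The original run then has a reduced word $p_u\,q\,u^+w'$, where $q$ consists of circuit letters that do not touch $x$. So the changed run has the word $p_u\,e_x\,q\,u^+w'$.

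This word is reduced. Inserting $e_x$ enables no cancellation between other letters, and any $e_x^{-1}$ lies in $w'$, separated from $e_x$ by $u^+$. On site $x$ the word has $e_x$ in the position where $p_{u^+}$ has $u^+$. Hence $u^+$ is not attained. ∎

**Proof of Theorem 3.** We may assume that the scheduler halts almost surely and idles afterwards. Put

$$r=\lceil1/\varphi\rceil,\qquad K=\lfloor1/(2\varepsilon)\rfloor,\qquad\Lambda=(2k+1)r+W+1 .$$

A *marker* is a pair $(\rho,v)$ in which $\rho$ is a stopping time for the noise bits, and $v$ is a gate determined by then and not attained at the end of slot $\rho$. Its *lag* is $g=\rho+1-\lambda(v)$. Every gate is attained from slot $T$ onward, so Lemma 7 gives

$$T\ge D+g\tag{9}$$

for every marker. We start with $\rho=0$ and $v$ in layer 1, which has lag 0.

We show that a marker with $\lambda(v)+\Lambda\le D$ can be replaced by one at most $\Lambda$ layers higher. The lag never decreases, and it increases by at least $W$ with conditional probability at least $1/8$.

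*Choosing gates.* In any $2k$ consecutive layers, a dependency path can move by $-1$, $0$ or $1$ in each coordinate. After $2kr$ layers, the descendants of $v$ therefore cover at least $\min\{n,r^k\}$ sites. The next $r$ layers contain at least $r\min\{n,r^k\}/2\ge1/(2\varepsilon)$ descendants. Choose $K$ of them by a fixed rule.

For each chosen $u$, let $\tau_u$ be the first slot after $\rho$ in which $u$ becomes attained. Lemma 7 gives $\tau_u-\lambda(u)\ge g$. Call $u$ *late* if $u^+$ is not attained at the end of slot $\tau_u+W$.

*The next marker.* If some chosen gate is late, take a late $u$ with least $\tau_u$. The pair $(\tau_u+W,u^+)$ has lag $\tau_u-\lambda(u)+W\ge g+W$.

Otherwise take a chosen $u$ with greatest $\tau_u$, and a descendant $v'$ exactly $W+1$ layers above it. The gate $u$ is not attained at the end of slot $\tau_u-1$. By Lemma 7, $v'$ is not attained at the end of slot $\tau_u+W$. The pair $(\tau_u+W,v')$ has lag $\tau_u-\lambda(u)\ge g$.

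With ties broken in a fixed order, the new pair is determined by the bits up to its own time. It is therefore a marker, and it is at most $\Lambda$ layers above $v$.

*Probability of a late gate.* Condition on the bits up to slot $\rho$. List the $K$ distinct locations $(x_u,\tau_u)$ in time order, breaking ties in a fixed way. Each is determined before the bits of its slot are drawn. So the event $Z$ that all $K$ listed bits are zero has probability $(1-\varepsilon)^K$.

Let $Z_0\subseteq Z$ be the event that, in addition, no chosen gate is late. For $1\le i\le K$, let $Z_i$ be the image of $Z_0$ under changing the $i$th listed bit to 1.

This change preserves the first $i$ listed locations and makes the $i$th the first with a nonzero bit. It can therefore be undone, so the map is injective. For the same reason, $Z_1,\dots,Z_K$ are disjoint from one another and from $Z$. Partitioning $Z_0$ by the location changed gives

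$$\Pr Z_i=\frac{\varepsilon}{1-\varepsilon}\Pr Z_0 .$$

By Lemma 8, a late gate exists on every $Z_i$. One also exists on $Z\setminus Z_0$, by definition. Since $1/4\le K\varepsilon\le1/2$,

$$\Pr[\text{some chosen gate is late}]\ge\Pr(Z\setminus Z_0)+K\varepsilon\Pr Z_0\ge K\varepsilon(1-\varepsilon)^K\ge\frac14\cdot\frac12 .$$

The replacement can be made $\lfloor(D-1)/\Lambda\rfloor$ times, and each adds at least $W/8$ to the expected lag. Equation (9) completes the proof. ∎

**Proof of Corollary 4.** For the upper bound take $\ell=c_k/\varphi$. The hypothesis gives $\ell\ge8W\ge2a$. Hence $\ell+1\le2\ell$ and $2(\ell+2W+2)+1\le4\ell$. The left side of Eq. (3) is then at most $4e\ell\varepsilon\min\{n,(4\ell)^k\}$.

If $\varphi=n\varepsilon$, this is at most $4ec_k\le1$. If $\varphi=\varepsilon^{1/(k+1)}$, it is at most $4^{k+1}e\,c_k^{k+1}\le1$. Equation (4) therefore gives

$$\bar R_L\le\frac{a}{\ell-a}\le\frac{2a}{\ell}\le\frac{8W\varphi}{c_k}.$$

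For the lower bound, Theorem 3 gives $\bar R_L\ge W/(8\Lambda)$. Since $\varphi<1$,

$$\Lambda\le\frac{4k+2}{\varphi}+2W\le4(k+1)\max\{1/\varphi,\,W\},$$

and the stated bound follows. ∎
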